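\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Jd}{\mathbf{J}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\less}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Birkhoff means of affine skew products]{Optimal uniform convergence rates for Birkhoff means of affine skew products in low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

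\begin{document}

\begin{abstract}
We show that the Birkhoff means of an $\alpha$-H\"older observable over the affine skew product of $\T^d$ with a Diophantine frequency converge uniformly at the rate $N^{-\beta+o(1)}$, where $\beta=\min\{\frac{\alpha}{d},\frac1{d(d-1)}\}$. This improves the exponent $\alpha/(1+d\,2^{d-1})$ of Klein, Liu and Melo, and it is optimal in every dimension when $\alpha\le\frac1{d-1}$. For $\alpha\le\frac1d$ we find the optimal exponent in every Diophantine class. Stronger estimates are obtained in dimensions two and three and for almost every frequency.
\end{abstract}

\maketitle

\section{Introduction and statements}

Let $T$ be a uniquely ergodic transformation of a compact metric space and let $\phi$ be a continuous observable, with Birkhoff sums
$$\phi^{(N)}:=\phi+\phi\circ T+\ldots+\phi\circ T^{N-1}.$$
The means $\frac1N\phi^{(N)}$ tend uniformly to the integral of $\phi$, but the ergodic theorem does not say how fast. We study this question for the \emph{affine skew product}, or skew-shift,
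$$S_\om\colon\T^d\to\T^d,\qquad S_\om(x_1,\ldots,x_d)=(x_1+x_2,\ldots,x_{d-1}+x_d,\,x_d+\om),$$
where $\T=\R/\Z$. If the frequency $\om$ is irrational, the Haar measure is its only invariant probability measure~\cite{Fu}.

Distances on $\T^d$ and lengths in $\Z^d$ are measured in the maximum norm. For $\alpha\in(0,1]$, let $\norm{\phi}_\alpha$ be the sum of $\norm{\phi}_\infty$ and the $\alpha$-H\"older constant of $\phi$. The convergence rate on $C^\alpha(\T^d)$ is
$$\rho_N:=\sup_{\norm{\phi}_\alpha\le1}\ \norm{\frac1N\,\phi^{(N)}-\int_{\T^d}\phi}_\infty .$$
It depends on the arithmetic of $\om$.

\begin{definition}
Write $\norm{t}:=\dist(t,\Z)$. Given $\ga>0$ and $A\ge1$, let $\DC_\ga$ and $\DC_{\ga,A}$ be the sets of frequencies satisfying, for all integers $q\ge1$,
$$\norm{q\om}\ge\frac{\ga}{q\log^2(q+1)}\qquad\text{and}\qquad\norm{q\om}\ge\frac{\ga}{q^A},$$
respectively. Almost every $\om$ lies in some $\DC_\ga$. For each $A>1$ there is $\ga'>0$ with $\DC_\ga\subset\DC_{\ga',A}$.
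\end{definition}

Klein, Liu and Melo~\cite{KLM} bounded $\rho_N$ for torus translations and for affine skew products. For translations, sharp rates have since been obtained by Brown and Steinerberger~\cite{BS} (Lipschitz observables and badly approximable vectors) and by Tu, Zhang and Zhu~\cite{TZZ} (H\"older observables and Diophantine vectors). For the skew product with $\om\in\DC_\ga$, Theorem~4 of~\cite{KLM} reads
\begin{equation}\label{old}
\rho_N\le N^{-\beta+o(1)},\qquad \beta=\frac{\alpha}{1+d\,2^{d-1}}.
\end{equation}
Its authors expected this to be far from optimal, and asked for lower bounds.

The proof of~\eqref{old} treats each Fourier mode separately, by Weyl's inequality with exponent $2^{1-d}$. Vinogradov's mean value theorem~\cite{BDG,Wo2} provides the exponent $\frac1{d(d-1)}$ instead (see~\cite[Theorem 5]{Bo}), which is better for $d\ge6$. Bounds of these two kinds underlie the distribution estimates for skew-shift orbits of Han and Jitomirskaya~\cite{HJ} and of Liu, Powell and Wang~\cite{LPW}. Flaminio and Forni~\cite{FF1,FF2} obtain comparable savings for sufficiently smooth observables by renormalization. With Vinogradov's exponent, the argument of~\cite{KLM} gives $\beta=\alpha/(1+d^2(d-1))$, and summing the modes by Cauchy--Schwarz improves $\beta$ only by a bounded factor. We know of no earlier exponent for H\"older observables of larger order than $\alpha/d^3$.

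Our main result is the following.\footnote{We write $a\less b$ for $a\le Cb$, and $a\asymp b$ for $a\less b\less a$. Unless stated otherwise, $C$ may depend on $d$, $\alpha$, $\ep$ and the Diophantine constants, and on nothing else.}

\begin{theorem}\label{main}
Let $d\ge2$, $\alpha\in(0,1]$ and $\om\in\DC_\ga$. For all $\ep>0$, $\phi\in C^\alpha(\T^d)$ and $N\ge1$,
$$\norm{\frac1N\,\phi^{(N)}-\int_{\T^d}\phi}_\infty\less\norm{\phi}_\alpha N^{-\beta+\ep},\qquad\text{where}\quad\beta=\min\Big\{\frac\alpha d,\ \frac1{d(d-1)}\Big\}.$$
\end{theorem}

The exponent $\alpha/d$ cannot be exceeded, for any frequency.

\begin{theorem}\label{lower}
Let $d\ge2$, $\alpha\in(0,1]$ and $\om\in\T$.
\begin{enumerate}[(i)]
\item For all $N\ge1$ we have $\rho_N\ge\frac1{32}N^{-\alpha/d}$.
\item If $A\ge1$ and $\liminf_{q\to\infty}q^A\norm{q\om}<\infty$, then there is $c>0$ such that $\rho_N\ge c\,N^{-\alpha/(A+1-1/d)}$ for infinitely many $N$.
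\end{enumerate}
If $\alpha<1$, each of these bounds is attained, up to a constant factor and along a subsequence, by a single observable in $C^\alpha(\T^d)$.
\end{theorem}

Thus, for $\om\in\DC_\ga$ and in every dimension $d\ge2$,
$$\rho_N=N^{-\alpha/d+o(1)}\qquad\text{whenever}\quad0<\alpha\le\frac1{d-1}.$$

\begin{remark}
The proof of Theorem~\ref{lower}(i) applies to any $N$ points of $\T^d$. So, as measured by these observables, every orbit segment is distributed nearly as well as the best set of the same size. For instance, apply Theorem~\ref{main} to $\dist(\cdot,\mathcal O)^{1/(d-1)}$, where $\mathcal O$ is any orbit segment of length $N$. It follows that for each fixed $\eta>0$, the points farther than $N^{-1/d+\eta}$ from $\mathcal O$ form a set of measure $O(N^{-\eta/d})$.
\end{remark}

We derive Theorem~\ref{main} from an estimate valid in every Diophantine class.

\begin{theorem}\label{general}
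Let $d\ge2$, $\alpha\in(0,1]$ and $\om\in\DC_{\ga,A}$. Then $\rho_N\less N^{-\beta+\ep}$ for all $\ep>0$, where
$$\beta=\min\Big\{\frac\alpha d,\ \frac1{d(d-1)},\ \frac{\alpha}{A+1-1/d},\ \frac1{(A+1)(d-1)}\Big\}.$$
\end{theorem}

For $\alpha\le1/d$ this exponent equals $\alpha/\max\{d,\,A+1-1/d\}$. By Theorem~\ref{lower}, it is then optimal for every $\om\in\DC_{\ga,A}$ with $\liminf q^A\norm{q\om}<\infty$. Such frequencies exist for each $A\ge1$: take a continued fraction whose denominators satisfy $q_{n+1}\asymp q_n^A$.

In dimension two we find the exact order of $\rho_N$ for $\alpha<1$. In dimension three we extend the optimal range to $\alpha\le3/4$.

\begin{theorem}\label{lowdim}
Let $\om\in\DC_\ga$ and $N\ge2$.
\begin{enumerate}[(i)]
\item If $d=2$, then $\rho_N\asymp N^{-\alpha/2}$ for $\alpha<1$, and $\rho_N\less(\log N/N)^{1/2}$ for $\alpha=1$.
\item If $d=3$, then $\rho_N\less N^{-\min\{\alpha/3,\,1/4\}+\ep}$ for all $\alpha\in(0,1]$ and $\ep>0$.
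\end{enumerate}
\end{theorem}

Finally, more can be said for almost every frequency. If the observable is fixed first, the exponent $\alpha/d$ is reached for all $d$ and all $\alpha$, and it is exceeded when $\alpha<1$.

\begin{theorem}\label{typical}
Let $d\ge2$ and $\alpha\in(0,1]$.
\begin{enumerate}[(i)]
\item Given $\phi\in C^\alpha(\T^d)$, for almost every $\om$ we have
$$\norm{\frac1N\,\phi^{(N)}-\int_{\T^d}\phi}_\infty\le N^{-\beta+o(1)},\qquad\beta=\min\Big\{\frac{(d+1)\alpha}{d},\ \frac1d\Big\}.$$
\item For almost every $\om$ we have $\rho_N\le N^{-\beta+o(1)}$, with $\beta=\min\big\{\frac\alpha d,\ \frac{1+2\alpha}{d(d+1)}\big\}$.
\end{enumerate}
\end{theorem}

Estimates of this type for a single Weyl sum are due to Wooley~\cite{Wo1} and to Chen and Shparlinski~\cite{CS}.

\medskip

Let us describe the proof of Theorem~\ref{main}. To reach the scale $N^{-1/d}$ one has to control about $N$ Fourier modes. Doing so one at a time would require square root cancellation in Weyl sums of degree $d$. We keep the modes together instead. The Fourier supports of the functions $\phi\circ S_\om^n$ move along moment curves as $n$ varies. Hence the decoupling theorem of Bourgain, Demeter and Guth~\cite{BDG} bounds a high moment of $\phi^{(N)}$ in terms of $\norm{\phi}_\infty$, rather than in terms of the sum of the Fourier coefficients.

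Several ingredients are borrowed. Decoupling for cones by many short steps is an idea of Pramanik and Seeger~\cite{PS}. Our use of moment curves of different degrees at different scales is close to the argument of Gan, Guo and Wang~\cite{GGW} for restricted projections. Passing from a mean value to a uniform bound by shifting the range of summation is Vinogradov's device (see~\cite[Chapter 4]{Mo}).

Section~\ref{low} collects the elementary tools and proves Theorems~\ref{lowdim} and~\ref{lower}. Section~\ref{high} proves Theorems~\ref{general} and~\ref{main}, and Section~\ref{ae} proves Theorem~\ref{typical}. A closing remark states what remains open.

\section{A case study: dimensions two and three}\label{low}

Write $S=S_\om$, $e(t):=e^{2\pi it}$ and $e_k(x):=e(k\cdot x)$. Observables may take complex values. The \emph{modes} of $\phi$ are the $k\in\Z^d$ with $\widehat\phi(k)\ne0$, and $\phi$ has \emph{degree} at most $K$ if all of them satisfy $\abs k\le K$. By induction on $n\ge0$,
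\begin{equation}\label{iterates}
(S^nx)_i=\sum_{j=i}^d\binom n{j-i}x_j+\binom n{d+1-i}\om .
\end{equation}
The first two subsections and the last one apply in every dimension.

\subsection*{Counting close returns}
For $Y\ge1$ and $\delta>0$ let
$$\nu(Y,\delta):=\#\{h\in\Z\colon0<\abs h\le Y,\ \norm{h\om}\le\delta\}.$$

\begin{lemma}\label{count}
If $\norm{q\om}\ge\ga q^{-A}$ for $1\le q\le Y$, then, with an absolute constant,
$$\nu(Y,\delta)\less Y\delta+(Y^A\delta/\ga)^{1/(A+1)}.$$
\end{lemma}

\begin{proof}
Assume that $\nu(Y,\delta)>0$. Consider the points $(h,b)\in\Z^2$ in the parallelogram $\abs h\le Y$, $\abs{h\om-b}\le\delta$, whose area is $4Y\delta$. If they are not collinear, triangulating their convex hull shows that there are $O(Y\delta)$ of them. Otherwise they are multiples $l\,(q,b)$ of one integer vector with $1\le q\le Y$. Then $\abs l\le Y/q$ and $\abs l\le\delta q^A/\ga$, so $\abs l^{A+1}\le Y^A\delta/\ga$.
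\end{proof}

If the points $h\om$, $\abs h\le Y$, are $\sigma$-separated in $\T$, then, since $0$ is one of them,
\begin{equation}\label{spacing}
\nu(Y,\delta)\le\frac{2\delta}\sigma\qquad\text{and}\qquad\sum_{0<\abs h\le Y}\frac1{\norm{h\om}^2}\less\frac1{\sigma^2}.
\end{equation}
We may take $1/\sigma\less Y\log^2(2Y)$ if $\om\in\DC_\ga$, and $1/\sigma\less Y^A$ if $\om\in\DC_{\ga,A}$.

\subsection*{Dyadic approximation by trigonometric polynomials}
Let $\Jd_n$ be the Jackson kernel on $\T^d$, with $\Jd_1=1$. It is nonnegative, has integral $1$ and degree at most $n$, and Jackson's theorem gives $\norm{\phi-\phi*\Jd_n}_\infty\less\norm\phi_\alpha n^{-\alpha}$ (see~\cite[Section 3]{KLM}).

Suppose that $\int\phi=0$ and $\norm\phi_\alpha\le1$. For $K=2,4,8,\ldots$ put $\phi_K:=\phi*\Jd_K-\phi*\Jd_{K/2}$. Then $\phi_K$ has degree at most $K$, its modes are modes of $\phi$, and for all real $n\ge1$,
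\begin{equation}\label{dyadic}
\norm{\phi_K}_\infty\less K^{-\alpha},\qquad\frac1N\big\|\phi^{(N)}\big\|_\infty\less\frac1{n^\alpha}+\sum_{K\le n}\frac1N\big\|\phi_K^{(N)}\big\|_\infty .
\end{equation}
Sums over $K$ always run over powers of two. We will bound their terms using
\begin{equation}\label{optimize}
K^{-\alpha}\min\{1,K^aN^{-b}\}\le N^{-\min\{b,\ \alpha b/a\}}\qquad(a,b>0,\ K,N\ge1).
\end{equation}
This follows from $\min\{1,t\}\le t^{\min\{1,\alpha/a\}}$.

\subsection*{Mean square of the Birkhoff sums of Fourier modes}
Let $\om\in\DC_\ga$ and $N\ge2$. Fix $x$ and put $E_k:=e_k^{(N)}(x)$. By Cauchy--Schwarz and Parseval,
\begin{equation}\label{CS}
\big|\phi_K^{(N)}(x)\big|\less K^{-\alpha}\Big(\sum_{0<\abs k\le K}\abs{E_k}^2\Big)^{1/2}.
\end{equation}

Fix a smooth function $\chi\ge0$ supported in $[-\frac14,\frac14]$, with $\widehat\chi\ge0$ on $\R$ and $\widehat\chi\ge1$ on $[-1,1]$. A multiple of the convolution square of an even bump function will do. Given an integer $K\ge1$, let
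$$\Phi(t):=\sum_{j\in\Z}\widehat\chi(j/K)\,e(jt)=K\sum_{u\in\Z}\chi(K(t+u)).$$
Then $0\le\Phi\less K$, and $\Phi(t)=0$ unless $\norm t\le\frac1{4K}$. Let
$$\mathcal H:=\{h\in\Z\colon0<\abs h<N,\ \norm{h\om}\le1/(4K)\}.$$

\begin{lemma}\label{two}
If $d=2$ and $K\le N$, then $\sum_{0<\abs k\le K}\abs{E_k}^2\less N\,(K^2+K^{3/2}\log N)$.
\end{lemma}

\begin{proof}
If $k_1=0$ then $\abs{E_k}\le\norm{k_2\om}^{-1}$. By~\eqref{spacing}, these modes contribute $\less K^2\log^4(2K)\less K^2N$.

Let $0<\abs{k_1}\le K$. We insert the weight $\widehat\chi(k_2/K)$, sum over all $k_2$ and expand the square. We have $S^{n+h}x-S^nx=(z+nh\om,\,h\om)$ with $z$ independent of $n$, and $\norm{k_1h\om}=\abs{k_1}\norm{h\om}$ for $h\in\mathcal H$. Therefore
$$\sum_{\abs{k_2}\le K}\abs{E_k}^2\less KN+K\sum_{h\in\mathcal H}\min\Big\{N,\frac1{\abs{k_1}\norm{h\om}}\Big\}.$$
Lemma~\ref{count}, with $A=1$ and with $\ga/\log^2(N+1)$ in place of $\ga$, gives $\nu(N,\delta)\less N\delta+(N\delta)^{1/2}\log N$. So the last sum is at most
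$$2N+\int_1^N\nu\Big(N,\frac1{\abs{k_1}t}\Big)\,dt\less N+\frac{N\log N}{\abs{k_1}^{1/2}}.$$
It remains to sum over $k_1$.
\end{proof}

\begin{lemma}\label{three}
If $d=3$ and $K\le N^{1/3}$, then $\sum_{0<\abs k\le K}\abs{E_k}^2\less K^{3/2}N^{3/2+\ep}$ for all $\ep>0$.
\end{lemma}

\begin{proof}
Fix $\ep\in(0,1)$, and write $a\lessapprox b$ for $a\less N^{C\ep}b$ with $C$ absolute. By~\eqref{spacing}, $\#\mathcal H\lessapprox N/K$. The modes with $k_1=0$ are covered by Lemma~\ref{two}.

We first show that, with $Y:=2KN$,
\begin{equation}\label{minsum}
\sum_{h\in\mathcal H}\ \sum_{\abs m\le Y}\min\{N,\norm{mh\om}^{-1}\}\lessapprox N^2.
\end{equation}
By Dirichlet's theorem, for each $h$ there is a reduced fraction $b/q_h$ with $1\le q_h\le Y$ and $\abs{q_hh\om-b}\le1/Y$. The standard bound for the inner sum over $q_h$ consecutive values of $m$ is $O(N+q_h\log2q_h)$ (see~\cite[Chapter 3]{Mo}). So the whole inner sum is $\lessapprox YN/q_h+Y$, and the second term contributes $\lessapprox N^2$ to~\eqref{minsum}. If $P\le q_h<2P$, then $h$ divides the integer $q_hh$, which is counted by $\nu(2PN,1/Y)$. By~\eqref{spacing} and the divisor bound, there are $\lessapprox PN/Y$ such $h$. Summing over dyadic $P$ proves~\eqref{minsum}.

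For $h\in\mathcal H$, let $\xi\equiv h\om$ mod $1$ with $\abs\xi=\norm{h\om}$, and write $S^hx-x=(z_1,z_2,\xi)$. By~\eqref{iterates},
$$S^{n+h}x-S^nx=\big(z_1+nz_2+\tbinom n2\xi,\ z_2+n\xi,\ \xi\big).$$
Inserting the weight $\widehat\chi(k_2/K)\widehat\chi(k_3/K)$ and expanding the square, we get
\begin{equation}\label{first}
\sum_{\abs{k_2},\abs{k_3}\le K}\abs{E_k}^2\less K^2N+K\sum_{h\in\mathcal H}\abs{G(k_1,h)},
\end{equation}
where
$$G(k_1,h):=\sum_{n\colon0\le n,\,n+h<N}\Phi(z_2+n\xi)\,e\big(k_1(nz_2+\tbinom n2\xi)\big).$$

Next we expand $\abs G^2$, denoting the difference of the two indices by $l$. The function $t\mapsto\Phi(t)\Phi(t+l\xi)$ vanishes unless $\norm{l\xi}\le1/K$, and its $j$-th Fourier coefficient is $O_B(K(1+\abs j/K)^{-B})$ for every $B$. The terms of its Fourier series with $\abs j>KN^\ep$ are thus negligible, and summing over $n$ gives
\begin{equation}\label{second}
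\abs{G(k_1,h)}^2\less K\sum_{\substack{\abs l<N\\ \norm{l\xi}\le1/K}}\ \sum_{\abs j\le KN^\ep}\min\{N,\norm{(k_1l+j)\xi}^{-1}\}.
\end{equation}

Restrict $k_1$ to a dyadic range $1\le Q\le\abs{k_1}<2Q$, with $\abs{k_1}\le K$. For fixed $h$ and $m$ we count the triples $(k_1,l,j)$ in~\eqref{second} with $k_1l+j=m$. Necessarily $\abs m\le Y$. If $u$ is an integer nearest to $l\xi$, then $\abs{m\xi-k_1u}\le2N^\ep$. Each value of $k_1$ admits $\lessapprox K/Q$ pairs $(l,j)$, because $j\equiv m$ mod $k_1$.
\begin{itemize}
\item If $u\ne0$, then $k_1$ divides one of $O(N^\ep)$ nonzero integers of size $O(N)$. Hence there are $\lessapprox K/Q$ such triples.
\item If $u=0$, there are $\lessapprox K$ triples, and they occur only when $\abs{m\xi}\le2N^\ep$. The sum of $\min\{N,\norm{m\xi}^{-1}\}$ over these $m$ is $\lessapprox N+1/\abs\xi\lessapprox N$.
\end{itemize}
Together with~\eqref{minsum}, this yields
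$$\sum_{k_1,h}\abs{G(k_1,h)}^2\lessapprox K\Big(\frac KQN^2+KN\,\#\mathcal H\Big)\lessapprox\frac{K^2N^2}Q.$$
There are $\lessapprox QN/K$ pairs $(k_1,h)$, so $\sum_{k_1,h}\abs{G(k_1,h)}\lessapprox K^{1/2}N^{3/2}$ by Cauchy--Schwarz. Summing~\eqref{first} over $0<\abs{k_1}\le K$ now gives the bound $\lessapprox K^3N+K^{3/2}N^{3/2}$. The second term dominates, since $K^3\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowdim}]
The lower bound in (i) is part of Theorem~\ref{lower}, proved below. Let $\int\phi=0$ and $\norm\phi_\alpha\le1$.

If $d=2$ and $\alpha<1$, then~\eqref{dyadic} with $n=\sqrt N$, \eqref{CS} and Lemma~\ref{two} give
$$\frac1N\big\|\phi^{(N)}\big\|_\infty\less N^{-\alpha/2}+N^{-1/2}\sum_{K\le\sqrt N}\big(K^{1-\alpha}+K^{3/4-\alpha}\sqrt{\log N}\big)\less N^{-\alpha/2}.$$
If $\alpha=1$, we replace $\phi$ by $\phi*\Jd_n$ with $n=\lfloor\sqrt N\rfloor$, at a cost $O(N^{-1/2})$. Since $\sum\abs k^2|\widehat\phi(k)|^2\less1$, Cauchy--Schwarz and Lemma~\ref{two} on dyadic shells give
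$$\big|(\phi*\Jd_n)^{(N)}(x)\big|^2\less\sum_{0<\abs k\le n}\frac{\abs{E_k}^2}{\abs k^2}\less N\log N.$$

If $d=3$, then~\eqref{CS} and Lemma~\ref{three} give $\frac1N\|\phi_K^{(N)}\|_\infty\less K^{3/4-\alpha}N^{-1/4+\ep}$ for $K\le N^{1/3}$. Item (ii) follows from~\eqref{dyadic} with $n=N^{1/3}$.
\end{proof}

\subsection*{Lower bounds on the convergence rate}
We use the classical test function of numerical integration, the distance to the set of nodes.

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $\mathcal O:=\{S^n0\colon0\le n<N\}$. Suppose that $\mathcal O$ is covered by at most $\frac12(4r)^{-d}$ balls of radius $r\le1$, and put
$$\psi:=r^\alpha\min\{1,\dist(\cdot,\mathcal O)/r\}.$$
Then $\norm\psi_\alpha\le2$ and $\psi^{(N)}(0)=0$. The $r$-neighborhood of $\mathcal O$ has measure at most $\frac12$, so $\int\psi\ge r^\alpha/2$. Hence $\rho_N\ge r^\alpha/4$. The choice $r=\frac14(2N)^{-1/d}$ proves (i).

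For (ii), there are $C$ and infinitely many $q$ such that $\om=b/q+\xi$ with $b\in\Z$ and $\abs\xi\le Cq^{-A-1}$. Let $r=c_0q^{-1/d}$ and $N=\lfloor(rq^{A+1})^{1/d}\rfloor$. The coordinates of $S^n0$ are the numbers $\binom nj\frac bq+\binom nj\xi$, $1\le j\le d$. The first summands have period $d!\,q$ in $n$, modulo $1$. The second ones are monotone in $n$, so for $0\le n<N$ they trace a path of length at most $dN^d\abs\xi\le dCr$. Thus $\mathcal O$ is covered by at most $d!\,q\,(1+dC)$ balls of radius $r$. This number is at most $\frac12(4r)^{-d}$ if $c_0=c_0(d,C)$ is small. Since $r$ is comparable to $N^{-1/(A+1-1/d)}$, item (ii) follows.

Finally, let $\alpha<1$. In either case, choose times $N_j$ whose radii satisfy $r_{j+1}\le r_j/2$, and let $\phi:=\sum_j\pm\psi_j$ with independent random signs. Then $\phi\in C^\alpha$, because $\sum_jr_j^\alpha\min\{1,t/r_j\}\less t^\alpha$. Reversing the $j$-th sign changes $\frac1{N_j}\phi^{(N_j)}(0)-\int\phi$ by at least $r_j^\alpha$. So this quantity has modulus at least $r_j^\alpha/2$ with probability at least $\frac12$. By Fatou's lemma, for some choice of signs this happens for infinitely many $j$.
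\end{proof}

\section{The higher dimensional case}\label{high}

The remaining theorems rest on the following estimate, in which the factor $K^d$ is what produces the optimal scale.

\begin{proposition}\label{key}
Let $d\ge2$, $N\ge2$, $1\le K\le N^2$ and $\ep>0$. Let $\phi$ be a trigonometric polynomial on $\T^d$ of degree at most $K$, with $\norm\phi_\infty\le1$, all of whose modes have $k_1\ne0$.
\begin{enumerate}[(i)]
\item If $\om\in\DC_{\ga,A}$, then
$$\frac1N\big\|\phi^{(N)}\big\|_\infty\less N^\ep\Big(\frac{K^d}N+\frac{K^d}{(KN^d)^{1/(A+1)}}\Big)^{\frac1{d(d-1)}}.$$
\item On average over the frequency,
$$\frac1N\Big(\int_\T\big\|\phi^{(N)}\big\|_\infty^2\,d\om\Big)^{1/2}\less N^\ep\Big(\frac{K^d}{N^{d+1}}\Big)^{\frac1{d(d+1)}}.$$
\end{enumerate}
\end{proposition}

If $\om\in\DC_\ga$, the second term in (i) may be dropped, by taking $A$ close to $1$.

\subsection*{Decoupling on the torus}
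Let $m\ge1$ and $p=m(m+1)$, and let $R$ be a power of two. Divide the moment curve into the arcs
$$\Gamma_r:=\{(t,t^2,\ldots,t^m)\colon r/R\le t\le(r+1)/R\},\qquad0\le r<R.$$
We use the theorem of Bourgain, Demeter and Guth~\cite{BDG} in the following form (see~\cite[Theorem 1.2 and Lemma 3.6]{GLYZ}). If $g_r$ are Schwartz functions on $\R^m$ and $\widehat{g_r}$ is supported within distance $CR^{-m}$ of $\Gamma_r$, then for every $\ep>0$,
\begin{equation}\label{BDG}
\Big\|\sum_rg_r\Big\|_{L^p}\le C_{m,C,\ep}\,R^\ep\Big(\sum_r\norm{g_r}_{L^p}^2\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{decouple}
Let $\Lambda\colon\R^d\to\R^m$ be linear, and let $f_0,\ldots,f_{R-1}$ be trigonometric polynomials on $\T^d$. Assume that $\dist(\Lambda k,\Gamma_r)\le CR^{-m}$ for every mode $k$ of $f_r$. Then, for $p=m(m+1)$,
$$\int_{\T^d}\Big|\frac1R\sum_rf_r\Big|^p\less R^{\ep-p/2}\max_r\int_{\T^d}\abs{f_r}^p,$$
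with a constant that depends only on $m$, $C$ and $\ep$.
\end{lemma}

\begin{proof}
Fix a nonzero Schwartz function $\psi$ on $\R^m$ with $\widehat\psi$ supported in the unit ball. For each $x\in\T^d$, the functions $g_r(u):=\psi(R^{-m}u)f_r(x+\Lambda^{\mathsf T}u)$ satisfy the hypothesis of~\eqref{BDG} with $C+1$ in place of $C$. By H\"older's inequality,
$$\Big\|\sum_rg_r\Big\|_{L^p}^p\less R^{\ep+p/2-1}\sum_r\norm{g_r}_{L^p}^p.$$
Now integrate over $x$ and cancel the common factor $\int\abs{\psi(R^{-m}u)}^pdu$.
\end{proof}

\subsection*{Mean values of Birkhoff sums}
For $a\in\Z^d$ and $0<\eta\le1$, define the \emph{cell}
$$\Omega_\eta(a):=\{k\in\Z^d\colon\abs{k_j-a_j}\le\eta\abs{a_j}\text{ for all }j\}.$$

\begin{lemma}\label{moment}
Let $d\ge2$ and $p=d(d-1)$. Let $R\ge2$ be a power of two, $L\ge1$ an integer and $H=R^L$. Assume that $\norm\phi_\infty\le1$ and that the modes of $\phi$ lie in $\Omega_\eta(a)$, where $a_1\ne0$ and $\eta\le R^{1-d}$. For arbitrary $\om,\theta\in\T$ put
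$$F_\theta:=\frac1H\sum_{n=0}^{H-1}e(n\theta)\,\phi\circ S_\om^n,\qquad W:=\max_j\abs{a_j}H^{1-j}.$$
Then every mode $k$ of $F_\theta$ satisfies $\abs{k_j}\le2dWH^{j-1}$ for all $j$, and
$$\int_{\T^d}\abs{F_\theta}^p\le C_{d,L}\,R^{C_d}\Big(\frac{\abs a}W\Big)^{d-1}H^{-p/2},$$
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
By~\eqref{iterates}, $e_k\circ S^n$ is a constant multiple of $e_{k(n)}$, where
\begin{equation}\label{modes}
k(n)_j=\sum_{u\le j}\binom n{j-u}k_u.
\end{equation}
The first claim follows, since $\abs{k_u}\le2\abs{a_u}\le2WH^{u-1}$ on the cell.

\smallskip
\emph{The scales.} For $0\le l\le L$ put
$$w_j(l):=\abs{a_j}R^{l(1-j)},\qquad W_l:=\max_jw_j(l),$$
so that $W_0=\abs a$ and $W_L=W$. Let $i_l$ be the least index at which the maximum is attained, and let $m_l:=d-i_l$ and $p_l:=m_l(m_l+1)$.

If $j<j'$ and $a_ja_{j'}\ne0$, then $w_j(l)/w_{j'}(l)$ is multiplied by at least $R$ when $l$ increases by one. This has two consequences. First, $i_l$ is nonincreasing, so
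$$p_0\le p_1\le\ldots\le p_L\le p.$$
Second, each such ratio lies in $[R^{-d},R^d]$ for at most $2d+1$ values of $l$. Call $l$ \emph{regular} if $l\ge d$ and $w_j(l)\le R^{-d}W_l$ for all $j\ne i_l$. Then the number of irregular $l$ is bounded in terms of $d$ alone.

\smallskip
\emph{One step.} Let
$$f_l:=R^{-l}\sum_{0\le n<R^l}e(n\theta)\,\phi\circ S^n,\qquad I_l:=\int_{\T^d}\abs{f_l}^{p_l},$$
with $I_l:=1$ if $p_l=0$. For $l\ge1$ we have
\begin{equation}\label{split}
f_l=\frac1R\sum_{r=0}^{R-1}e(rR^{l-1}\theta)\,f_{l-1}\circ S^{rR^{l-1}}.
\end{equation}
The map $S$ preserves measure, $\abs{f_{l-1}}\le1$ and $p_{l-1}\le p_l$. So the $p_l$-th moment of each summand is at most $I_{l-1}$. In particular $I_l\le I_{l-1}$. We claim that if $l$ is regular, then
\begin{equation}\label{step}
I_l\le C_{d,L}\,R^{1/L-p_l/2}\,I_{l-1}.
\end{equation}

This is trivial if $m_l=0$. Otherwise write $i=i_l$ and $m=m_l$, and define $\Lambda\colon\R^d\to\R^m$ by
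$$(\Lambda k)_j:=\frac{j!\,k_{i+j}}{a_iR^{lj}},\qquad1\le j\le m.$$
Let $k\in\Omega_\eta(a)$ and $0\le n<R^l$. Separating the term $u=i$ in~\eqref{modes}, we obtain
$$(\Lambda k(n))_j=\frac{k_i}{a_i}\cdot\frac{j!}{R^{lj}}\binom nj+O_d\Big(\sum_{u\ne i}\frac{w_u(l)}{w_i(l)}\Big)=\Big(\frac n{R^l}\Big)^j+O_d\big(\eta+R^{-l}+R^{-d}\big).$$
The error is $O_d(R^{-m})$, because $m\le d-1$ and $l\ge d$. The $r$-th summand of~\eqref{split} involves only those $n$ with $r/R\le n/R^l<(r+1)/R$. Hence $\Lambda$ maps its modes to within $O_d(R^{-m})$ of $\Gamma_r$. Lemma~\ref{decouple} with $\ep=1/L$ gives~\eqref{step}.

\smallskip
\emph{Iteration.} We have $I_0\le1$. Using $I_l\le I_{l-1}$ in place of~\eqref{step} at an irregular scale costs at most $R^{p/2}$. Therefore
$$\int\abs{F_\theta}^p\le I_L\le C_{d,L}R^{C_d}\prod_{l=1}^LR^{-p_l/2}=C_{d,L}R^{C_d}H^{-p/2}\prod_{l=1}^LR^{(p-p_l)/2}.$$
Finally,
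$$\frac{p-p_l}2=\sum_{m_l<j\le d-1}j\le(d-1)(i_l-1)\qquad\text{and}\qquad W_{l-1}\ge w_{i_l}(l-1)=R^{i_l-1}W_l.$$
So the last product is at most $\prod_l(W_{l-1}/W_l)^{d-1}=(\abs a/W)^{d-1}$.
\end{proof}

\subsection*{From mean values to uniform bounds}
We need a form of the large sieve inequality.

\begin{lemma}\label{sieve}
Let $s\ge1$ and $B_1,\ldots,B_d\ge1$. Let $F$ be a trigonometric polynomial whose modes satisfy $\abs{k_j}\le B_j$ for all $j$. Then for every $x\in\T^d$,
$$\sum_{h=0}^{N-1}\big|F(S^{-h}x)\big|^s\le C_{d,s}\,\big(1+\nu(N,1/B_d)\big)\,B_1\cdots B_d\int_{\T^d}\abs F^s.$$
\end{lemma}

\begin{proof}
Let $V(y):=\prod_jV_j(y_j)$, where $V_j$ is a de la Vall\'ee Poussin kernel with $\widehat{V_j}=1$ on $[-B_j,B_j]$ and $\abs{V_j(t)}\less B_j(1+B_j\norm t)^{-2}$. Then $F=F*V$ and $\norm V_{L^1}\less1$, so $\abs F^s\le C_{d,s}\abs F^s*\abs V$ by H\"older's inequality. The last coordinate of $S^{-h}x$ is $x_d-h\om$, and an arc of length $1/B_d$ contains this point for at most $1+\nu(N,1/B_d)$ values of $h$. Hence, uniformly in $y$,
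\[\sum_{h=0}^{N-1}\big|V(S^{-h}x-y)\big|\less\big(1+\nu(N,1/B_d)\big)\,B_1\cdots B_d.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $L$ be an integer, to be chosen in terms of $d$ and $\ep$. Let $R$ be the least power of two with $H:=R^L\ge2N$. Then $H\le2^{L+1}N$ and $R\le4N^{1/L}$. Put $\eta:=R^{-d}$.

Partition $\{1,\ldots,K\}$ into $O(\eta^{-1}\log N)$ intervals, each contained in $[b,(1+\eta)b]$, where $b$ is its least element. Add their reflections and $\{0\}$, and take $d$-fold products. This splits $\phi$ into $\less R^{d^2}\log^dN$ trigonometric polynomials, each with modes in a cell $\Omega_\eta(a)$, where $a_1\ne0$ and $\abs a\le K$. By the $L^1$ bound for the Dirichlet kernel, each has sup norm $\less\log^dN$.

We choose $L$ so large that all the factors $R^{O_d(1)}(\log N)^{O_d(1)}$ arising here and below are absorbed in $N^\ep$. We may therefore assume that the modes of $\phi$ lie in one such cell. Let $F_\theta$ and $W$ be as in Lemma~\ref{moment}, and note that $1\le W\le K$.

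Let $\Delta(\theta):=\big|\sum_{n=0}^{N-1}e(n\theta)\big|$, so that $\int_\T\Delta\less\log N$. For $0\le h<N$, since $h+N\le H$,
$$\phi^{(N)}(x)=\sum_{n=h}^{h+N-1}\phi\big(S^n(S^{-h}x)\big)=H\int_\T F_\theta(S^{-h}x)\sum_{n=h}^{h+N-1}e(-n\theta)\,d\theta.$$
The last sum has modulus $\Delta(\theta)$ for every $h$. We take absolute values and average over $h$. Then we apply H\"older's inequality in $h$, and Lemma~\ref{sieve} with $B_j=2dWH^{j-1}$. For each fixed $s\ge1$ this gives
\begin{equation}\label{pointwise}
\frac1N\big\|\phi^{(N)}\big\|_\infty\less\Big(\frac{M(\om)}N\,W^dN^{d(d-1)/2}\Big)^{1/s}\int_\T\norm{F_\theta}_{L^s(\T^d)}\Delta(\theta)\,d\theta,
\end{equation}
where
$$M(\om):=1+\nu(N,\delta),\qquad\delta:=\frac1{2dWH^{d-1}}\le\frac1{8N}.$$

(i) Take $s=d(d-1)$. By Lemma~\ref{moment}, the right side of~\eqref{pointwise} is
$$\less N^\ep\big(WK^{d-1}M(\om)/N\big)^{1/s}.$$
By Lemma~\ref{count}, $M(\om)/N\less1/N+(WN^d)^{-1/(A+1)}$. The resulting bound increases with $W$, so we may replace $W$ by $K$.

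(ii) Take $s=d(d+1)$. The map $(x,\om)\mapsto(S_\om x,\om)$ is the affine skew product of $\T^{d+1}$ with frequency zero. As a function on $\T^{d+1}$, $\phi$ has its modes in $\Omega_\eta((a,0))$, and $\eta=R^{1-(d+1)}$. So Lemma~\ref{moment} applies in dimension $d+1$, with the same $W$, and gives
$$\int_\T\norm{F_\theta}_{L^s(\T^d)}^s\,d\om\less R^{C_{d+1}}(K/W)^dN^{-d(d+1)/2}.$$
Moreover $\int_\T M(\om)\,d\om=1+4N\delta\le2$. Now take the $L^2(d\om)$ norm of~\eqref{pointwise}, using Minkowski's inequality in $\theta$ and the bound $\norm{fg}_{L^2}\le\norm f_{L^s}\norm g_{L^s}$, valid because $s\ge4$. The result is $\less N^\ep(K^d/N^{d+1})^{1/s}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{general} and~\ref{main}]
Integrating out $x_1,x_2,\ldots$ in turn and taking successive differences, we write
\begin{equation}\label{factors}
\phi-\int_{\T^d}\phi=\psi_1+\ldots+\psi_d.
\end{equation}
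Here $\psi_j$ depends only on the last $j$ coordinates, has mean zero in the first of them, and satisfies $\norm{\psi_j}_\alpha\le2\norm\phi_\alpha$. The last $j$ coordinates evolve under the affine skew product of $\T^j$. Since $\beta$ is nonincreasing in $d$, it suffices to treat an observable with $\norm\phi_\alpha\le1$ whose modes all have $k_1\ne0$, in each dimension $d\ge1$.

If $d=1$, then Cauchy--Schwarz and~\eqref{spacing} give $\|\phi_K^{(N)}\|_\infty\less K^{A-\alpha}$. By~\eqref{dyadic} with $n=N$ and~\eqref{optimize}, the rate is $N^{-\alpha/A+\ep}$, which is better than required.

If $d\ge2$, let $p=d(d-1)$. Proposition~\ref{key}(i) and the trivial bound show that for $K\le N$,
$$\frac1N\big\|\phi_K^{(N)}\big\|_\infty\less N^\ep\sum_{(a,b)}K^{-\alpha}\min\{1,K^aN^{-b}\},$$
where $(a,b)$ takes the two values
$$\Big(\frac dp,\ \frac1p\Big)\qquad\text{and}\qquad\Big(\frac{d(A+1)-1}{(A+1)p},\ \frac d{(A+1)p}\Big).$$
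The corresponding numbers $\alpha b/a$ and $b$ are the four numbers in the definition of $\beta$. So Theorem~\ref{general} follows from~\eqref{optimize} and~\eqref{dyadic} with $n=N$.

As $A\to1$, its exponent tends to $\min\{\frac\alpha d,\frac1{d(d-1)}\}$. This proves Theorem~\ref{main}.
\end{proof}

\section{The typical frequency case}\label{ae}

\begin{proof}[Proof of Theorem~\ref{typical}]
Both exponents are nonincreasing in $d$. By~\eqref{factors}, we may again assume that $\norm\phi_\alpha\le1$ and that all modes of $\phi$ have $k_1\ne0$, now allowing $d=1$. The sequence $\|\phi^{(N)}\|_\infty$ is subadditive, so by binary expansion it suffices to consider powers of two $N$.

\smallskip
(i) For $K\le N^2$ we have
$$\frac1N\int_\T\big\|\phi_K^{(N)}\big\|_\infty\,d\om\less N^\ep K^{-\alpha}\min\big\{1,K^{1/(d+1)}N^{-1/d}\big\}.$$
If $d\ge2$, this follows from Proposition~\ref{key}(ii). If $d=1$, it follows from $\sum_k|\widehat{\phi_K}(k)|\less K^{1/2-\alpha}$ and $\int_\T\Delta(k\om)\,d\om\less\log N$ for $k\ne0$. By~\eqref{optimize} and~\eqref{dyadic} with $n=N^2$,
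$$\frac1N\int_\T\big\|\phi^{(N)}\big\|_\infty\,d\om\less N^{-\beta+2\ep}.$$
Markov's inequality and the Borel--Cantelli lemma complete the proof of (i).

\smallskip
(ii) By Section~\ref{high}, we may assume that $d\ge3$ and $\frac1{d-1}<\alpha\le1$. Let $G_N(\om)$ be the sup norm of the $N$-th Birkhoff sum of $e(x_1)$ over $S_\om$. By Proposition~\ref{key}(ii), $\int_\T G_N^2\less N^{2-2/d+\ep}$.

If $k_1\ne0$, then by~\eqref{iterates} the sequence $k\cdot S_\om^nx$ is the first coordinate of an orbit of $S_{k_1\om}$. Hence $\|e_k^{(N)}\|_\infty\le G_N(k_1\om)$, and
$$\int_\T\sum_{\abs k\le K,\ k_1\ne0}\big\|e_k^{(N)}\big\|_\infty^2\,d\om\less K^dN^{2-2/d+\ep}.$$
By the Borel--Cantelli lemma, for almost every $\om$ the integrand is $O_\om(K^dN^{2-2/d+2\ep})$ for all powers of two $K\le N$. We may also assume that $\om\in\DC_\ga$ for some $\ga$. Cauchy--Schwarz and Proposition~\ref{key}(i) then give, uniformly in $\phi$,
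$$\frac1N\big\|\phi_K^{(N)}\big\|_\infty\le C_{\om,\ep}\,N^\ep K^{-\alpha}\min\Big\{K^{d/2}N^{-1/d},\ K^{\frac1{d-1}}N^{-\frac1{d(d-1)}}\Big\}.$$
Use the first bound for $K\le N^{2/(d(d+1))}$ and the second for larger $K$. Since $\frac1{d-1}<\alpha<\frac d2$, the right side is in both cases at most $C_{\om,\ep}N^{\ep-(1+2\alpha)/(d(d+1))}$. We conclude by~\eqref{dyadic} with $n=N$.
\end{proof}

\begin{remark}
It is natural to conjecture that $\rho_N=N^{-\alpha/d+o(1)}$ for all $\om\in\DC_\ga$ and all $\alpha\in(0,1]$. We have not proved this for $\alpha>\frac34$ when $d=3$, nor for $\alpha>\frac1{d-1}$ when $d\ge4$.

The obstacle is already visible for the observable $e(x_1)$. A bound $\rho_N\less N^{-\beta}$ implies that $\sum_{n<N}e(P(n))=O(N^{1-\beta})$ for every polynomial $P$ with leading term $\om n^d/d!$. So any extension of our optimal range would improve, for these leading coefficients, Weyl's exponent $\frac14$ when $d=3$, or the exponent $\frac1{d(d-1)}$ of Vinogradov's method when $d\ge6$. This obstacle is absent for almost every $\om$, by Theorem~\ref{typical}(i). What is missing there is uniformity in the observable.

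We also do not know whether the factor $N^\ep$ can be removed in the optimal range when $d\ge3$.
\end{remark}

\end{document}
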